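# Chern numbers of *s*-wave superfluids on a triangular optical lattice with general non-Abelian gauge fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all Chern numbers that a gapped spin-1/2 superfluid with on-site pairing can have on a nearest-neighbor triangular lattice, for an arbitrary translation-invariant U(2) gauge field and Zeeman field. They are exactly the integers from −8 to 8. We also prove that superfluids with Chern numbers ±5, ±6 and ±7 minimize the mean-field energy among uniform order parameters in open regions of parameter space.

## I. Introduction

A gapped two-dimensional superfluid (SF) is labelled by the Chern number $C$ of its quasihole bands. This integer counts the chiral Majorana modes at an edge [1], and its value modulo 16 fixes the statistics of vortices [2]. It is therefore natural to ask which values can be reached with simple ingredients.

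For cold atoms, these ingredients are $s$-wave attraction, spin-orbit coupling (SOC) and a Zeeman field [3,4]. Iskin [5] combined them on a single-band triangular lattice with the gauge field $\mathbf A=(\alpha\sigma_y,-\beta\sigma_x)$, and found transitions with $\Delta C=\pm1,\pm2,\pm3$ between phases with $|C|\le3$. Other triangular-lattice proposals give $C=3$ [6], or $C=\pm1,-2$ with finite pair momentum [7]. The model of Ref. [7] also has an insulating phase of Chern number $-2$, which weak induced pairing would turn into $|C|=4$ [8].

Further progress has relied on larger models. Second-neighbor hopping on a square lattice gives jumps of four [9], coupled layers give higher Chern numbers [10], and three spin components give $|C|=5$ and jumps of six [11]. All sixteen classes of Ref. [2] occur in spin models whose number of Majorana species grows with $|C|$ [12].

Here we keep one band, two spin states, nearest-neighbor tunneling and on-site pairing, and allow the most general translation-invariant gauge field. We establish three results.

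1. The Chern number is a signed count of momenta at which the spin fields at $\mathbf k$ and $-\mathbf k$ are collinear. No lattice symmetry is needed.
2. Every gapped SF of this model has $|C|\le8$. All integers in this range occur, already with equal tunneling amplitudes, so the model contains all sixteen classes. Jumps as large as $\Delta C=8$ occur.
3. Within the uniform mean-field theory used in Ref. [5], there are ground states with $|C|=5,6,7$.

The first result extends the Berry-index counting of Refs. [4,5] to bands without $\mathbf k\to-\mathbf k$ symmetry. It is a four-band counterpart of the two-band formula of Ref. [13]. Algebraic root counting, which enters the second result, was recently used to find maximal Chern numbers of two-band square-lattice insulators [14].

Section II defines the model. Section III derives the counting formula, the bound and the examples that exhaust it. Section IV treats self-consistency, and Sec. V summarizes the results and their limits.

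## II. Theoretical Model

Take the bond vectors $\mathbf a_1=(1,0)$ and $\mathbf a_{2,3}=(-1/2,\pm\sqrt3/2)$. The variables $k_j=\mathbf k\cdot\mathbf a_j$ obey $k_1+k_2+k_3=0$, and $(k_1,k_2)$ modulo $2\pi$ parametrize the Brillouin zone (BZ). The hopping Hamiltonian is

$$
H_0=-\sum_{\mathbf r,j}t_j\,c^\dagger_{\mathbf r}U_jc_{\mathbf r+\mathbf a_j}+{\rm H.c.},\qquad
U_j=e^{i\phi_j}e^{i\theta_j\mathbf n_j\cdot\boldsymbol\sigma},\tag{1}
$$

where $c_{\mathbf r}$ is a two-component spinor and the $\mathbf n_j$ are unit vectors. The three link matrices are arbitrary elements of U(2).

The sum $\phi_1+\phi_2+\phi_3$ is a staggered Abelian flux, of the kind created in shaken triangular lattices [15]. A constant vector potential always gives coplanar axes, since $\theta_j\mathbf n_j$ is then linear in $\mathbf a_j$. The model of Ref. [5] has coplanar axes, $\phi_j=0$ and $t_j=t$.

With a chemical potential $\mu$ and a Zeeman field $\mathbf h$ of any direction, the Bloch matrix is $\xi_{\mathbf k}+\mathbf b_{\mathbf k}\cdot\boldsymbol\sigma$, where

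$$
\xi_{\mathbf k}=-\mu-\sum_j2t_j\cos\theta_j\cos(k_j+\phi_j),\qquad
\mathbf b_{\mathbf k}=-\mathbf h+\sum_j\mathbf s_j\sin(k_j+\phi_j),\tag{2}
$$

and $\mathbf s_j=2t_j\sin\theta_j\,\mathbf n_j$. We split these into parts even and odd in $\mathbf k$, writing $\xi_{\pm\mathbf k}=\xi^e\pm\xi^o$ and $\mathbf b_{\pm\mathbf k}=\mathbf d\pm\mathbf S$. Thus $\mathbf S$ is the SOC, and $\mathbf d$ is a momentum-dependent Zeeman field.

For an on-site order parameter $\Delta\ge0$, the mean-field matrix in the basis $(c_{\uparrow\mathbf k},c_{\downarrow\mathbf k},c^\dagger_{\downarrow,-\mathbf k},-c^\dagger_{\uparrow,-\mathbf k})$ is

$$
H_{\mathbf k}=\xi^o+\mathbf d\cdot\boldsymbol\sigma+\tau_z(\xi^e+\mathbf S\cdot\boldsymbol\sigma)+\Delta\tau_x,\tag{3}
$$

where the $\tau$ matrices act in particle-hole space. Fulde-Ferrell states $\Delta e^{i\mathbf Q\cdot\mathbf r}$ are included, because a gauge transformation absorbs $\mathbf Q$ into shifts of $\phi_j$ by $\mathbf Q\cdot\mathbf a_j/2$.

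We call the SF *gapped* if $H_{\mathbf k}$ is invertible throughout the BZ. Particle-hole symmetry then gives two negative eigenvalues at $\mathbf k=0$, and hence everywhere. Their eigenvectors span a rank-two bundle $\mathcal E$, and $C=c_1(\mathcal E)=c_1(\det\mathcal E)$.

We use the standard fact that $c_1$ of a complex line bundle, or the Euler number of an oriented plane bundle, is the sum of the winding numbers of a section with isolated zeros [16]. This also fixes our sign convention.

## III. Topological Superfluids

### Counting formula

Call $\mathbf k_0$ *collinear* if $\mathbf m=\mathbf d\times\mathbf S$ vanishes there. If $\mathbf d\ne0$, then $\mathbf S=\lambda\mathbf d$ at $\mathbf k_0$ for a real $\lambda$. Holding $\lambda$ fixed, define

$$
J=\det\big[\partial_{k_1}(\mathbf S-\lambda\mathbf d),\ \partial_{k_2}(\mathbf S-\lambda\mathbf d),\ \mathbf d\big]_{\mathbf k_0},\qquad \chi={\rm sign}\,J.\tag{4}
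$$

We call $\chi$ the *charge* of $\mathbf k_0$. The parameters are *regular* if $\mathbf d$ never vanishes and $J\neq0$ at every collinear point.

In the regular case, $\mathbf m=\mathbf d\times(\mathbf S-\lambda\mathbf d)$ has a nondegenerate zero at each $\mathbf k_0$, and it winds $\chi$ times about $\mathbf d$. In particular, there are finitely many collinear points.

At $\mathbf k_0$ the spin $s=\pm1$ along $\mathbf d$ is conserved, and the energies are

$$
\xi^o+s|\mathbf d|\pm R_s,\qquad R_s=\sqrt{\Delta^2+(\xi^e+s\lambda|\mathbf d|)^2}.
$$

The two negative states of a gapped SF cannot both have $s=+1$, since that sector has the larger trace. Either they have opposite spins, or both have $s=-1$. In the second case we call $\mathbf k_0$ *inverted*.

The inequalities $|\mathbf d|+s\xi^o>R_s$ both hold at an inverted point, and both are reversed otherwise. Hence $\mathbf k_0$ is inverted exactly when $2|\mathbf d|>R_++R_-$.

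**Result 1.** *For a gapped SF with regular parameters,*

$$
C=\sum_{\mathbf k_0\ {\rm inverted}}\chi(\mathbf k_0).\tag{5}
$$

To prove this, consider the antilinear map $\Theta v=(\mathbf m\cdot\boldsymbol\sigma)\sigma_y\bar v$. Complex conjugation followed by $\sigma_y$ reverses all three spin matrices and preserves $\tau_x$ and $\tau_z$. The factor $\mathbf m\cdot\boldsymbol\sigma$ anticommutes with $\mathbf d\cdot\boldsymbol\sigma$ and $\mathbf S\cdot\boldsymbol\sigma$. Therefore $\Theta$ commutes with $H_{\mathbf k}$, and it maps $\mathcal E_{\mathbf k}$ onto itself wherever $\mathbf m\ne0$.

It follows that the bilinear form

$$
B(v,v')=\langle\Theta v,v'\rangle=v^T\sigma_y(\mathbf m\cdot\boldsymbol\sigma)v'
$$

is nondegenerate on $\mathcal E_{\mathbf k}$ away from the collinear points. Under a change of frame of $\mathcal E$, its $2\times2$ determinant is multiplied by the squared determinant of that change. So $\det B$ is a section of $(\det\mathcal E)^{-2}$, and its winding numbers add up to $-2C$.

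Now fix a collinear point and put $\mathbf q=\mathbf k-\mathbf k_0$. A constant spin rotation, which preserves the form of $B$, brings $\mathbf d(\mathbf k_0)$ along $+\hat{\mathbf z}$. Since $\mathbf m\cdot\mathbf d=0$, we have $m_z=O(q^2)$. With $m_\pm=m_x\pm im_y$,

$$
\sigma_y(\mathbf m\cdot\boldsymbol\sigma)={\rm diag}(-im_+,\,im_-)+O(q^2).
$$

The matrix $H_{\mathbf k_0}$ is real. Choose a smooth frame of $\mathcal E$ that consists, at $\mathbf k_0$, of real orthonormal eigenvectors of definite spin.

- At a point that is not inverted, $\det B=m_+m_-+O(q^3)$, which has winding number zero.
- At an inverted point, $\det B=-m_-^2+O(q^3)$, which has winding number $-2\chi$.

The error terms do not affect the winding, because $|m_\pm|$ is bounded below by a positive multiple of $q$. Summing over the collinear points proves Eq. (5).

In the model of Ref. [5], $\mathbf d=-h\hat{\mathbf z}$ and $\mathbf S\perp\hat{\mathbf z}$. The collinear points are then the zeros of the SOC, and inversion reduces to the known condition $h^2>\xi^2+\Delta^2$. In general there are also collinear points with $\mathbf S\neq0$, and these make larger Chern numbers possible.

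For explicit calculations, suppose that $V=\det(\mathbf s_1,\mathbf s_2,\mathbf s_3)\ne0$, and expand $\mathbf h=\sum_jp_j\mathbf s_j$. Then $\mathbf d=\sum_jy_j\mathbf s_j$ with $y_j=\sin\phi_j\cos k_j-p_j$. The collinear points solve

$$
\cos\phi_j\sin k_j=\lambda y_j,\qquad j=1,2,3.\tag{6}
$$

Using $k_3=-k_1-k_2$ in Eq. (4) gives

$$
J=V(y_1w_2w_3+y_2w_3w_1+y_3w_1w_2),\qquad
w_j=\cos\phi_j\cos k_j+\lambda\sin\phi_j\sin k_j.\tag{7}
$$

The four time-reversal-invariant momenta (TRIM), at which every $\sin k_j$ vanishes, always solve Eq. (6) with $\lambda=0$.

### Upper bound

**Result 2.** *The Chern numbers of the gapped SFs (3) are exactly the integers $-8,\dots,8$. Each of them occurs with $t_1=t_2=t_3$.*

We first prove $|C|\le8$. The gapped parameters form an open set on which $C$ is locally constant. We may therefore assume $V\ne0$ and $\sin2\phi_j\ne0$, and discard any set of $\mathbf p=(p_1,p_2,p_3)$ of measure zero.

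*Almost every $\mathbf p$ is regular.* The vector $\mathbf d$ has a zero only if $\mathbf p$ lies on the surface $p_j=\sin\phi_j\cos k_j$. The solutions with $\lambda=0$ are the TRIM, where $J$ is a nonconstant affine function of $\mathbf p$.

For $\lambda\ne0$, set $\nu=1/\lambda$ and write Eq. (6) as

$$
p_j=\sin\phi_j\cos k_j-\nu\cos\phi_j\sin k_j.
$$

This map from $(k_1,k_2,\nu)$ to $\mathbf p$ has Jacobian $-\nu J/V$. By Sard's theorem, for almost every $\mathbf p$ the Jacobian is nonzero at all preimages.

Let $N_\pm$ be the numbers of collinear points of charge $\pm1$.

*There are at most twelve collinear points.* With $z_j=e^{ik_j}$, Eq. (6) becomes

$$
-i\cos\phi_j\,(z_j^2-1)=\lambda\left[\sin\phi_j\,(z_j^2+1)-2p_jz_j\right],\qquad z_1z_2z_3=1.
$$

Since $J\ne0$, each collinear point gives an isolated complex solution $(z_1,z_2,z_3,\lambda)$.

We use the multihomogeneous Bézout theorem [17]. If $n$ polynomials in $n$ variables have degree $D_{ij}$ in the $j$th variable, then their number of isolated common zeros is at most the coefficient of $X_1\cdots X_n$ in $\prod_i\sum_jD_{ij}X_j$. Here the product is

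$$
(2X_1+X_4)(2X_2+X_4)(2X_3+X_4)(X_1+X_2+X_3),
$$

and the coefficient is $3\times4$. Thus $N_++N_-\le12$.

*The total charge is at most four in magnitude.* The vector $\mathbf m$ is a section of the bundle of planes normal to $\mathbf d$. This bundle is the pullback of the tangent bundle of the sphere by $\hat{\mathbf d}=\mathbf d/|\mathbf d|$. Hence $N_+-N_-=2\deg\hat{\mathbf d}$.

The vector $\mathbf d$ is an invertible affine function of $\mathbf x=(\cos k_1,\cos k_2,\cos k_3)$. The matrix

$$
\begin{pmatrix}1&x_3&x_2\\x_3&1&x_1\\x_2&x_1&1\end{pmatrix}
$$

is the Gram matrix of three planar unit vectors at angles $0$, $k_3$ and $-k_2$. It is therefore positive semidefinite and singular. So $\mathbf x$ lies on the boundary of the convex body on which this matrix is positive semidefinite, and $\mathbf d$ likewise lies on the boundary of a convex body.

Generically the origin is not on that boundary. If it is outside the body, $\hat{\mathbf d}$ misses a direction and has degree zero. If it is inside, each ray from the origin meets the boundary once. Since $\mathbf x$ determines $\mathbf k$ up to sign, $\hat{\mathbf d}$ is then at most two-to-one. In both cases $|N_+-N_-|\le4$.

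The two estimates give $N_\pm\le8$, and Eq. (5) gives $|C|\le8$.

### Gauge fields that give every value

Set $t_j=t$, $\theta_j=\pi/2$ and $\mu=0$, and use $2t=1$ as the energy unit. Then $U_j=ie^{i\phi_j}\mathbf n_j\cdot\boldsymbol\sigma$, $\mathbf s_j=\mathbf n_j$ and $\xi_{\mathbf k}=0$. The block form of Eq. (3) gives

$$
\det H_{\mathbf k}=\det\big[(\mathbf b_{\mathbf k}\cdot\boldsymbol\sigma)(\mathbf b_{-\mathbf k}\cdot\boldsymbol\sigma)-\Delta^2\big]
=(F-\Delta^2)^2+4|\mathbf m|^2,\tag{8}
$$

where $F=\mathbf b_{\mathbf k}\cdot\mathbf b_{-\mathbf k}=|\mathbf d|^2-|\mathbf S|^2$.

The SF is thus gapped over the whole BZ unless $\Delta^2$ equals the value of $F$ at a collinear point. Equation (5) becomes

$$
C=\sum_{\mathbf k_0:\ F(\mathbf k_0)>\Delta^2}\chi(\mathbf k_0).\tag{9}
$$

Reversing $\mathbf h$ and all $\mathbf n_j$ reverses every charge and preserves $F$. It is therefore enough to realize each $|C|$.

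We use one more simplification. If $p_j=0$ and $\cos\phi_j\ne0$, Eq. (6) forces $\cos k_j\neq0$ and gives

$$
\tan k_j=\lambda\tan\phi_j,\qquad w_j=\frac{\cos\phi_j}{\cos k_j},\qquad \frac{y_j}{w_j}=\tan\phi_j\cos^2k_j.\tag{10}
$$

**(a) A jump of eight.** Take orthonormal right-handed axes, $\mathbf h=0$, and $\phi_j=\phi$ with $\pi/3<\phi<\pi/2$. The three $\cos k_j$ cannot vanish together, so $\mathbf d\neq0$.

By Eq. (10), the $k_j$ agree modulo $\pi$ at a collinear point. Their common value is $0$ at the four TRIM and $\pm\pi/3$ at eight other points. Equation (7) gives $\chi={\rm sign}\prod_j\cos k_j$, which is $+1$ at the TRIM and $-1$ at the other points. The corresponding values of $F$ are $3\sin^2\phi$ and $3\sin^2\phi-9/4$. As $\Delta$ increases,

$$
C=-4\to4\to0.
$$

**(b) Odd values.** Take $\phi_j=\phi\in(0,\pi/2)$ and the threefold-symmetric axes

$$
\mathbf n_j=\zeta\hat{\mathbf z}+\sqrt{1-\zeta^2}\,\mathbf a_j,\qquad 0<\zeta<1,\tag{11}
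$$

for which $V>0$. Let $p_j=c\sin\phi$ with $c=-1/3$, which is the out-of-plane field $\mathbf h=-\zeta\sin\phi\,\hat{\mathbf z}$. If $\cos k_1=\cos k_2=-1/3$, then $\cos k_3$ is $1$ or $-7/9$, so $\mathbf d$ never vanishes.

Equation (6) reads $\sin k_j=\lambda'(\cos k_j+1/3)$ with $\lambda'=\lambda\tan\phi$. The solutions with $\lambda'=0$ are the zone center $\Gamma$ and the three edge midpoints $M$.

For $\lambda'\ne0$, this equation has two roots on the circle, so two of the $k_j$ coincide. Substituting $(k,k,-2k)$ gives $6\cos^2k+\cos k-1=0$. The root $\cos k=-1/2$ gives the two zone corners $K$. The root $\cos k=1/3$ gives six points $X$. Equation (7) and $F=(1-\lambda^2)|\mathbf d|^2$ yield:

| Point | Number | $\lambda'^2$ | $J/(V\sin\phi\cos^2\phi)$ | $F/\sin^2\phi$ |
|---|---|---|---|---|
| $\Gamma$ | 1 | 0 | $4$ | $16\zeta^2$ |
| $M$ | 3 | 0 | $8/3$ | $4(1-\zeta^2)$ |
| $K$ | 2 | 27 | $-25/2$ | $\zeta^2(1-27\cot^2\phi)/4$ |
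| $X$ | 6 | 2 | $-400/81$ | $(100-36\zeta^2)(1-2\cot^2\phi)/81$ |

Choose $\tan\phi=9$. For $\zeta^2=49/50$ we have $0<F_M<F_K<F_X<F_\Gamma$, so increasing $\Delta$ gives

$$
C=-4\to-7\to-5\to1\to0.
$$

For $\zeta^2=1/50$ we have $0<F_K<F_\Gamma<F_X<F_M$, and

$$
C=-4\to-2\to-3\to3\to0.
$$

**(c) Even values, including eight.** Take

$$
\mathbf n_1=\hat{\mathbf z},\quad \mathbf n_2=\hat{\mathbf x},\quad \mathbf n_3=-\tfrac{\sqrt3}2\hat{\mathbf x}-\tfrac12\hat{\mathbf y},\quad \mathbf h=\tfrac45\hat{\mathbf z},
$$

$$
\phi_1=\frac\pi2,\quad \phi_2=\frac{\pi-\gamma_+-\gamma_-}2,\quad \phi_3=\frac{\pi+\gamma_+-\gamma_-}2.\tag{12}
$$

Here $\gamma_\pm$ are the acute angles with $\sin\gamma_+=4\epsilon$ and $\sin\gamma_-=3\epsilon$. Then $V=-1/2$ and $W\equiv V\cos\phi_2\cos\phi_3>0$. A zero of $\mathbf d$ would need $\cos k_2=\cos k_3=0$ and $\cos k_1=4/5$, which is impossible.

The solutions with $\lambda=0$ are the four TRIM. There $J=W(1-\frac45\cos k_1)>0$.

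For $\lambda\ne0$, the first of Eqs. (6) forces $\cos k_1=4/5$. With $\delta=k_2-k_3$, the other two reduce to

$$
\sin\gamma_-\sin\delta=\sin\gamma_+\sin k_1,
$$

so $\cos\delta=\pm3/5$. Each pair $(k_1,\delta)$ corresponds to two points of the BZ, and each sign of $\cos\delta$ therefore gives four points.

At these points $y_1=0$ and $w_1=\lambda\sin k_1$. Equations (7) and (10) give

$$
J=Vw_2w_3\sin k_1\,(\sin k_2\cos k_2+\sin k_3\cos k_3)
=-\frac{W\sin^2k_1\cos\delta}{\cos k_2\cos k_3}.
$$

The denominator is positive, because $4/5=\cos k_2\cos k_3\,(1-\lambda^2\tan\phi_2\tan\phi_3)$ and $\tan\phi_2\tan\phi_3<0$. Hence $\chi=-{\rm sign}\cos\delta$.

Expanding $\mathbf b_{\mathbf k}\cdot\mathbf b_{-\mathbf k}$ gives

$$
F=\big(\cos k_1-\tfrac45\big)^2+\cos\delta\,\big(\cos k_1-\tfrac{\sqrt3}2\cos\gamma_-\big)+\cos\gamma_+\big(\cos\gamma_--\tfrac{\sqrt3}2\cos k_1\big).\tag{13}
$$

At the TRIM, $\cos\delta=\cos k_1$. Evaluating Eq. (13) to three decimals gives:

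| Points | Total charge | $F$ for $\epsilon=1/20$ | $F$ for $\epsilon=1/10$ |
|---|---|---|---|
| $\cos\delta=3/5$ | $-4$ | 0.256 | 0.224 |
| $\cos\delta=-3/5$ | $+4$ | 0.324 | 0.255 |
| TRIM with $k_1=0$ | $+2$ | 0.304 | 0.294 |
| TRIM with $k_1=\pi$ | $+2$ | 6.913 | 6.734 |

For $\epsilon=1/20$, increasing $\Delta$ gives

$$
C=4\to8\to6\to2\to0.
$$

For $\epsilon=1/10$, the values $|\mathbf h|=8t/5$ and $\Delta=t$ lie in the $C=8$ phase.

Examples (b) and (c) contain every $|C|$ from 0 to 8. This completes the proof of Result 2. Each phase is gapped, so it survives small changes of all parameters, including $\theta_j$ and $\mu$.

## IV. Self-Consistent Results

We now let an on-site attraction of strength $g>0$ determine a uniform $\Delta$, as in Ref. [5]. Up to a term independent of $\Delta$, the zero-temperature grand potential per site is

$$
\Omega(\Delta)=\frac{\Delta^2}g-\frac14\big\langle{\rm tr}\,|H_{\mathbf k}|\big\rangle,\tag{14}
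$$

where the brackets denote the BZ average.

In the examples of Sec. III, ${\rm tr}\,H_{\mathbf k}={\rm tr}\,H_{\mathbf k}^3=0$. The eigenvalues are therefore $\pm E_1$ and $\pm E_2$, with $E_{1,2}\ge0$ and

$$
(E_1+E_2)^2=2\left(|\mathbf d|^2+|\mathbf S|^2+\Delta^2+\sqrt{\det H_{\mathbf k}}\right).
$$

For $\Delta>0$, the gap equation $\partial\Omega/\partial\Delta=0$ becomes

$$
\frac1g=\left\langle\frac1{2(E_1+E_2)}\left(1+\frac{\Delta^2-F}{\sqrt{\det H_{\mathbf k}}}\right)\right\rangle.\tag{15}
$$

By Eq. (8), the integrand is positive except at collinear points. Every gapped example, including $|C|=8$, thus solves the gap equation for exactly one $g>0$. The number equations then fix its filling and polarization.

A solution of Eq. (15) need not minimize $\Omega$. The next result concerns global minima.

**Result 3.** *For every $0<g<2t$, there is an open set of parameters, containing points with $t_1=t_2=t_3=t$, on which every global minimizer of $\Omega$ is a gapped SF with $C=7$. With slightly unequal $t_j$ and sufficiently small $g$, there are also such open sets for $C=5$ and $C=6$. The same holds for the opposite signs.*

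Use example (b), now allowing $2t_j$ near 1 and $c$ near $-1/3$. By Eqs. (6) and (7), the collinear points and their charges depend only on $c$. They are nondegenerate at $c=-1/3$. For nearby $c$ there are thus still twelve of them, with the same charges and total charge $-4$.

In the limit $\zeta\to1$, $\phi\to\pi/2$, we have $\mathbf S\to0$ and $\mathbf d\to f\hat{\mathbf z}$ uniformly, where

$$
f(\mathbf k)=\sum_j2t_j(\cos k_j-c).
$$

Consequently $F\to f^2$. For $2t_j=1$ and $c=-1/3$, the values of $f$ at $\Gamma$, $M$, $K$ and $X$ are $4$, $0$, $-1/2$ and $8/9$. Each $M$ point is a saddle of $f$, with Hessian determinant $-1$.

At the point $M_j$ with $k_j=0$, we have $f(M_j)=4t_j-2(1+c)\sum_lt_l$. Given $r\in\{1,2,3\}$, choose exactly $r$ of the three amplitudes equal to $t_1$, and choose $c$ so that $f(M_1)=0$. Then $f$ vanishes at exactly $r$ of the $M$ points, which remain nondegenerate saddles.

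At all other collinear points, $|f|\ge f_*$ for some $f_*>0$. For $r=3$ we take $2t_j=1$ and $f_*=1/2$. Fix any $g<2f_*$.

In the limit, the eigenvalues of $H_{\mathbf k}$ are $\pm f\pm\Delta$. The limiting potential satisfies

$$
\Omega_0(\Delta)-\Omega_0(0)=\frac{\Delta^2}g-\big\langle\max(\Delta-|f|,0)\big\rangle.\tag{16}
$$

Near a saddle at which $f$ vanishes, the Morse lemma provides coordinates in which $f=uv$. For small $\Delta$, the region $|f|<\Delta/2$ therefore has area at least a positive constant times $\Delta\ln(1/\Delta)$. The average in Eq. (16) is then at least a positive constant times $\Delta^2\ln(1/\Delta)$, so $\Delta=0$ does not minimize $\Omega_0$.

For any parameters, changing $H_{\mathbf k}$ by at most $\eta$ in operator norm changes the last term of Eq. (14) by at most $\eta$. This has two consequences:

- $\Omega$ increases for $\Delta>g/2$, so all its minimizers lie in $[0,g/2]$.
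- $\Omega\to\Omega_0$ uniformly as the parameters approach the limit.

Hence there is a $\Delta_*>0$ such that, throughout a neighborhood of the limiting parameters, all global minimizers lie in $[\Delta_*,g/2]$.

Within this neighborhood, choose $\zeta<1$ and $\phi<\pi/2$ so that $F<\Delta_*^2$ at the $r$ selected $M$ points and $F>g^2/4$ at all other collinear points. This is possible because $F\to f^2$ and $f_*>g/2$. By Eqs. (8) and (9), the SF is gapped for every $\Delta\in[\Delta_*,g/2]$, with

$$
C=-4-r.
$$

This interval and the BZ are compact, so the gap and the value of $C$ persist under small changes of all parameters. Reversing $\mathbf h$ and the axes preserves $\Omega$ and reverses $C$. This proves Result 3.

## V. Conclusions

We have determined the full set of Chern numbers of a spin-1/2, on-site-paired SF on the nearest-neighbor triangular lattice in a translation-invariant gauge field. Noncoplanar link axes and Abelian phases extend the range from $|C|\le3$ in Ref. [5] to $|C|\le8$, and no choice of link matrices, Zeeman field or pair momentum goes further. The values beyond four arise when pairing removes the inversion at points whose charge opposes the total.

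The classification applies whether the pairing is intrinsic or induced by a reservoir. The energetic result is narrower. We proved global minimality for $|C|=5,6,7$ among uniform order parameters, and only stationarity for $|C|=8$. Modulated order parameters were not compared. They may compete in the regime of Sec. IV, where the limiting Fermi surface is nested or nearly so.

We have also not optimized the excitation gaps, which matter for experiments. Finally, Eq. (5) holds for any smooth two-component Bloch matrix, so it can be applied to other lattices, longer-range hopping and non-unitary tunneling such as that of Ref. [7].

## References

[1] N. Read and D. Green, Phys. Rev. B **61**, 10267 (2000).

[2] A. Kitaev, Ann. Phys. (N.Y.) **321**, 2 (2006).

[3] M. Sato, Y. Takahashi, and S. Fujimoto, Phys. Rev. Lett. **103**, 020401 (2009).

[4] A. Kubasiak, P. Massignan, and M. Lewenstein, arXiv:1007.4827.

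[5] M. Iskin, Phys. Rev. A **93**, 033632 (2016); arXiv:1601.01185.

[6] *Chiral f-wave topological superfluid in triangular optical lattices*, arXiv:1302.1481.

[7] L.-F. Guo, P. Li, and S. Yi, arXiv:1701.04296.

[8] X.-L. Qi, T. L. Hughes, and S.-C. Zhang, Phys. Rev. B **82**, 184516 (2010).

[9] M. Iskin, arXiv:1509.08219.

[10] B. Huang, C. F. Chan, and M. Gong, Phys. Rev. B **91**, 134512 (2015).

[11] *Topological phases in pseudospin-1 Fermi gases with two-dimensional spin-orbit coupling*, arXiv:1809.04537.

[12] S. Chulliparambil, U. F. P. Seifert, M. Vojta, L. Janssen, and H.-H. Tu, arXiv:2005.13683.

[13] D. Sticlet, F. Piéchon, J.-N. Fuchs, P. Kalugin, and P. Simon, Phys. Rev. B **85**, 165456 (2012).

[14] C. Arriagada Cortés and V. Juričić, arXiv:2609.31437.

[15] J. Struck *et al.*, Nat. Phys. **9**, 738 (2013).

[16] R. Bott and L. W. Tu, *Differential Forms in Algebraic Topology* (Springer, 1982), Sec. 11.

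[17] A. Morgan and A. Sommese, Appl. Math. Comput. **24**, 101 (1987).
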